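\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=29mm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\noindent{\Large\bfseries A Short Proof of the Bad News for Chordal Partitions}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\emph{Abstract.} Answering a question of Reed and Seymour, Scott, Seymour and Wood [2019] constructed graphs of tree-width less than $t$ in which every partition into connected parts with a chordal quotient has a part containing a clique of size $\lfloor(3t-11)^{1/3}\rfloor$. We give a short proof of this theorem. One operation is applied repeatedly, and each application increases the maximum weight of a clique. The argument also gives their theorems on perfect quotients and on quotients that exclude an arbitrary induced subgraph.

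\bigskip
\hrule

\section{Introduction}

Hadwiger \cite{Hadwiger} conjectured that $t$ colours suffice to colour any graph without a $K_{t+1}$-minor. In 2026, Norin and Steiner proved that $O(t)$ colours suffice, and OpenAI \cite{OpenAI} gave counterexamples to the conjecture itself; see Postle and Wood \cite{PW} for an account of both developments. This note concerns an earlier approach to a linear bound, proposed by Reed and Seymour \cite{RS}.

Graphs are finite and simple, and undefined terms are as in \cite{Diestel}. Following \cite{SSW}, `$G$ \emph{contains} $H$' means that $G$ has an induced subgraph isomorphic to $H$. A \emph{connected partition} of $G$ is a partition $\PP$ of $V(G)$ into non-empty sets, called \emph{parts}, that induce connected subgraphs. We identify a part with the subgraph it induces. Contracting each part to a vertex gives the \emph{quotient} $G/\PP$, in which two parts are adjacent when some edge of $G$ joins them. A connected partition is \emph{chordal} or \emph{perfect} if its quotient has that property.

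\begin{ques}[\cite{RS}]
Is there, for each graph, a chordal partition all of whose parts are bipartite?
\end{ques}

If $G$ has no $K_{t+1}$-minor, then a chordal quotient of $G$ is $t$-colourable, so a positive answer would have shown that $G$ is $2t$-colourable. Scott, Seymour and Wood \cite{SSW} showed that the answer is negative, and that even the clique number of the parts cannot be bounded. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[\cite{SSW}]
\label{Chordal}
For each integer $k\geq1$, some graph has a part containing $K_k$ in every one of its chordal partitions. If $t\geq4$ is an integer and $k=\lfloor(3t-11)^{1/3}\rfloor$, then this graph can be chosen to have tree-width at most $t-1$, and hence no $K_{t+1}$-minor.
\end{thm}

They also proved that it does not help to allow perfect quotients, or indeed quotients from any hereditary class other than the class of all graphs. Our method gives both of these results as well.

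\begin{thm}[\cite{SSW}]
\label{Perfect}
For each integer $k\geq1$, some graph has a part containing $K_k$ in every one of its perfect partitions. If $t\geq6$ is an integer and $k=\lfloor(\frac32t-8)^{1/3}\rfloor$, then this graph can be chosen to have tree-width at most $t-1$, and hence no $K_{t+1}$-minor.
\end{thm}

\begin{thm}[\cite{SSW}]
\label{General}
For each integer $k\geq1$ and each graph $H$, there is a graph $G$ such that $G/\PP$ contains $H$ whenever $\PP$ is a connected partition of $G$ with no part containing $K_k$.
\end{thm}

The only earlier proof of Theorem~\ref{Chordal} that we know is the one in \cite{SSW}. It builds a two-parameter family of graphs by a double induction with a two-outcome hypothesis, alternating between two constructions that each need their own tree-decomposition. We use one construction and one induction, which tracks a single integer: the weight of a clique. The weight is chosen so that a gain in one large piece of a clique outweighs the loss of all the smaller pieces. There is then no need to specify in advance what the next clique should look like.

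The local ingredients come from \cite{SSW}, and we prove them again here. They are Lemma~\ref{Restrict}, the attachment of a new clique to force a 4-cycle, and (up to small changes) the two gadgets in Sections~\ref{PerfectSection} and~\ref{GeneralSection}. Our set $Y$ below does the job of the step in \cite{SSW} that joins a graph completely to a clique. Attaching vertices to all cliques in rounds is a standard way to build examples of bounded tree-width. Our contribution is the weight argument, which replaces the recursive assembly of these ingredients.

For positive results, see Reed and Seymour \cite{RS}, who found chordal partitions in which each part has a stable set on half or more of its vertices, and van den Heuvel and Wood \cite{vdHW}, who found chordal partitions of $K_t$-minor-free graphs whose parts have maximum degree $O(t)$.

\section{Chordal Partitions: Proof of Theorem~\ref{Chordal}}
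\label{ChordalSection}

We first check that deleting pieces attached along cliques does no harm to a partition.

\begin{lem}
\label{Restrict}
Let $\PP$ be a connected partition of a graph $G$, and let $A\subseteq V(G)$. Suppose that the neighbours in $A$ of any one component of $G-A$ form a clique. Then the non-empty sets $P\cap A$, for $P\in\PP$, form a connected partition of $G[A]$ whose quotient is contained in $G/\PP$.
\end{lem}

\begin{proof}
Let $U$ be a part or the union of two adjacent parts, so that $G[U]$ is connected. A shortest path in $G[U]$ between two vertices of $A$ stays in $A$, since the vertices just before and just after an excursion would be adjacent. So $G[U\cap A]$ is connected or empty. Thus parts remain connected, and adjacent parts that both meet $A$ remain adjacent. Non-adjacent parts clearly remain non-adjacent.
\end{proof}

Fix integers $k\geq1$ and $t\geq\frac13(k^3+11)$. Call a chordal partition \emph{good} if no part contains $K_k$. Both statements of Theorem~\ref{Chordal} follow once we find a graph of tree-width at most $t-1$ with no good partition.

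Let $G_0:=K_1$, and obtain $G_{n+1}$ from $G_n$ as follows.
\begin{quote}
For every $j\geq0$ and every sequence $(Y,C_0,\dots,C_j)$ of disjoint, possibly empty sets whose union is a clique of $G_n$ of size at most $t-j-1$, add a new clique $B=\{b_0,\dots,b_j\}$, and join each $b_i$ to all of $Y\cup C_i$.
\end{quote}
Every clique lies in a bag of any tree-decomposition, so each $B$ can be accommodated in a new leaf bag $B\cup Y\cup C_0\cup\dots\cup C_j$ of size at most $t$. Hence every $G_n$ has tree-width at most $t-1$. In particular, its cliques have at most $t$ vertices.

Given a partition $\PP$, the \emph{blocks} of a clique $X$ are the non-empty sets $X\cap P$ with $P\in\PP$. Let $s_X(v)$ be the size of the block of $X$ that contains $v$. The \emph{weight} of $X$ is
\[
w(X):=\sum_{v\in X}(t+1)^{s_X(v)}.
\]
In a good partition of $G_n$, every clique has weight at most $t(t+1)^{k-1}<(t+1)^k$. So the next lemma, with $n=(t+1)^k$, proves Theorem~\ref{Chordal}.

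\begin{lem}
\label{Heavy}
For every $n\geq0$ and every good partition of $G_n$, some clique has weight at least $n$.
\end{lem}

\begin{proof}
This is trivial for $n=0$. Assume it for $n$, and let $\PP$ be a good partition of $G_{n+1}$. By Lemma~\ref{Restrict}, $\PP$ restricts to a good partition of $G_n$, so $G_n$ has a clique $X$ with $w(X)\geq n$. We find a heavier clique.

Let $j$ be the largest positive integer such that $X$ has $j+1$ distinct blocks $C_0,\dots,C_j$ of size exactly $j$. If there is none, let $j:=0$ and $C_0:=\emptyset$. Note that $j<k$. Let $Y$ be the union of the blocks of size greater than $j$. For each $i>j$ there are at most $i$ blocks of size $i$, and $(j+1)^2\leq4+\sum_{i=1}^ji^2$ for all $j\geq0$. Therefore
\begin{equation}
\label{Size}
|Y\cup C_0\cup\dots\cup C_j|+j+1\leq\sum_{i=j+1}^{k-1}i^2+(j+1)^2\leq4+\sum_{i=1}^{k-1}i^2\leq4+\frac{k^3-1}{3}\leq t.
\end{equation}
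So a clique $B=\{b_0,\dots,b_j\}$ was added for $(Y,C_0,\dots,C_j)$.

It suffices to find a clique $Z\supseteq Y$ and a vertex $b\in Z\cap B$ with $s_Z(b)>j$. Indeed, $X\setminus Y$ has at most $t$ vertices, all in blocks of size at most $j$, so then
\begin{equation}
\label{Gain}
w(X)\leq w(Y)+t(t+1)^j<w(Y)+(t+1)^{j+1}\leq w(Z).
\end{equation}

If some $b_i$ is in the same part as a vertex of $Y\cup C_i$, then take $b:=b_i$ and $Z:=Y\cup C_i\cup\{b_i\}$. This works because $Y\cup C_i$ is a union of blocks of size at least $j$.

Otherwise, every edge leaving $B$ joins two different parts. As parts are connected, $B$ is a union of parts. If $B$ is a single part, then take $b:=b_0$ and $Z:=Y\cup B$.

In the remaining case, we may assume that $b_0\in Q_0$ and $b_1\in Q_1$ for distinct parts $Q_0,Q_1\subseteq B$. Let $P_0$ and $P_1$ be the parts that include $C_0$ and $C_1$. Then $Q_0Q_1P_1P_0$ is a 4-cycle of the quotient. For $i\in\{0,1\}$, all neighbours of $B$ in $P_i$ lie in $X\cap P_i=C_i$, so every edge between $B$ and $P_i$ is incident with $b_i$. Thus neither $Q_0P_1$ nor $Q_1P_0$ is an edge, which is impossible since $\PP$ is chordal.
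\end{proof}

\section{Perfect Partitions: Proof of Theorem~\ref{Perfect}}
\label{PerfectSection}

To force a graph $H$ other than the 4-cycle, we only have to change what is attached. A \emph{$j$-gadget for $H$} is a graph $B$, together with $m\geq0$ sets $S_1,\dots,S_m\subseteq V(B)$, that has the following property.
\begin{quote}
Let $\QQ$ be any connected partition of $B$ with no part containing $K_{j+1}$. Add a clique $\{p_1,\dots,p_m\}$ to $B/\QQ$, and join each $p_i$ to the parts that meet $S_i$. Then the resulting graph contains $H$.
\end{quote}
For example, $K_1$ with $m=0$ is vacuously a $0$-gadget for every $H$.

\begin{lem}
\label{Gadget}
Let $H$ be a graph and let $k,t\geq1$ be integers. For each $j\in\{0,\dots,k-1\}$, let $B_j$ be a $j$-gadget for $H$ with $m_j$ sets, where $m_0=0$, and suppose that
\begin{equation}
\label{Room}
|V(B_j)|+jm_j+\sum_{i=j+1}^{k-1}i(m_i-1)\leq t.
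\end{equation}
Then there is a graph $G$ of tree-width at most $t-1$ such that $G/\PP$ contains $H$ whenever $\PP$ is a connected partition of $G$ with no part containing $K_k$.
\end{lem}

\begin{proof}
Let $G_0:=K_1$. To obtain $G_{n+1}$, consider every $j\in\{0,\dots,k-1\}$ and every sequence $(Y,C_1,\dots,C_{m_j})$ of disjoint sets whose union is a clique of $G_n$ of size at most $t-|V(B_j)|$. Add a copy of $B_j$, join it completely to $Y$, and join its set $S_i$ completely to $C_i$ for each $i$. As before, the tree-width stays at most $t-1$.

Now call a connected partition \emph{good} if no part contains $K_k$ and the quotient does not contain $H$. Define weights as in Section~\ref{ChordalSection}. It is enough to prove Lemma~\ref{Heavy} in this setting. So let $\PP$ be a good partition of $G_{n+1}$. By Lemma~\ref{Restrict} and induction, $G_n$ has a clique $X$ with $w(X)\geq n$.

Choose $j<k$ maximum such that $X$ has $m_j$ distinct blocks $C_1,\dots,C_{m_j}$ of size $j$; this is possible since $m_0=0$. Let $Y$ be the union of the blocks of size greater than $j$. By \eqref{Room}, a copy $B$ of $B_j$ was added for $(Y,C_1,\dots,C_{m_j})$. By \eqref{Gain}, we again need only a clique $Z\supseteq Y$ and a vertex $b\in Z\cap V(B)$ with $s_Z(b)>j$.

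The neighbours in $X$ of a vertex $b$ of $B$ form a union of blocks of size at least $j$, and this union includes $Y$. If one of them is in the same part as $b$, then let $Z$ consist of $b$ and its neighbours in $X$. If this happens for no $b$, then the parts meeting $B$ form a connected partition $\QQ$ of $B$. These parts, together with the parts that include $C_1,\dots,C_{m_j}$, induce in the quotient exactly the graph in the definition of a gadget. That graph does not contain $H$, so some part in $\QQ$ includes a clique $D$ of size $j+1$. Take $Z:=Y\cup D$ and any $b\in D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Perfect}]
Let $B_j$ be the union of two cliques of size $j+1$ that share exactly one vertex $v$. Take as its sets the $2j$ singletons other than $\{v\}$. We claim that this is a $j$-gadget for the 5-cycle.

Let $\QQ$ be a connected partition of $B_j$ with no part containing $K_{j+1}$, and let $P$ be the part containing $v$. Each of the two cliques has a vertex outside $P$. Call these vertices $x$ and $y$, and their parts $Q$ and $R$. Since $v$ separates $x$ from $y$, the parts $Q$ and $R$ are distinct and non-adjacent. Let $p_x$ and $p_y$ be the added vertices for $\{x\}$ and $\{y\}$. Their only neighbours in $\QQ$ are $Q$ and $R$ respectively, so $p_xQPRp_y$ is an induced 5-cycle. This proves the claim.

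By the estimates used in \eqref{Size}, the left side of \eqref{Room} is at most
\[
(j+1)^2+j^2+2\sum_{i=j+1}^{k-1}i^2\leq4+2\sum_{i=1}^{k-1}i^2\leq4+\tfrac23(k^3-1).
\]
This is at most $t$ whenever $k^3\leq\frac32t-8$. A perfect graph contains no 5-cycle, so Lemma~\ref{Gadget} gives both statements of the theorem.
\end{proof}

\section{General Partitions: Proof of Theorem~\ref{General}}
\label{GeneralSection}

Fix $k$ and use induction on $|V(H)|$. If $|V(H)|\leq1$, then take $G:=K_1$. Otherwise, choose $v\in V(H)$, and let $B$ be a graph that satisfies the theorem for $H-v$. Let $S_1,\dots,S_m$ be all the subsets of $V(B)$.

We claim that this is a $j$-gadget for $H$ whenever $1\leq j<k$. If $\QQ$ is a connected partition of $B$ with no part containing $K_{j+1}$, then no part contains $K_k$, so $B/\QQ$ contains a copy of $H-v$. The union of the parts that represent the neighbours of $v$ is some $S_i$, and then $p_i$ extends this copy to an induced copy of $H$. This proves the claim.

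The theorem follows from Lemma~\ref{Gadget}, with $B_0:=K_1$, with $B_j:=B$ for $1\leq j<k$, and with $t$ large enough to satisfy \eqref{Room}.\qed

\end{document}
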